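# Hopf subalgebras over which flatness can fail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a Hopf algebra over a field which is Noetherian, commutative, cocommutative or pointed. We prove that all Hopf algebras containing $A$ are faithfully flat over $A$ if and only if the Jacobson radical of every finite-dimensional $A$-comodule algebra is a subcomodule. The condition is necessary for every weakly finite $A$. We also construct a nonflat extension of a Hopf algebra with bijective antipode and global dimension 1.

## Introduction

Let $A$ be a Hopf algebra over a field $k$. Call $A$ *universally flat* if every Hopf algebra containing $A$ as a Hopf subalgebra is left and right faithfully flat over $A$. The first nonflat extensions, due to Schauenburg [15], depended on a nonbijective antipode. Skryabin [19, Th. 0.1] proved that a finite-dimensional Hopf algebra is universally flat only when it is semisimple. In the other direction, he established universal flatness for semiprime Noetherian Hopf algebras of finite global dimension and for geometrically reduced commutative ones [19, Th. 0.2, 0.3]. Group algebras in characteristic 0 had been treated by Ng [12]. Most other flatness theorems, including the recent one for Noetherian PI Hopf algebras [6, Cor. 3.3], restrict the larger Hopf algebra.

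We show that Skryabin's three theorems are governed by a single condition:

**(R)** *The Jacobson radical of every finite-dimensional right $A$-comodule algebra is a subcomodule.*

Stability of the radical has been studied for its own sake. For instance, (R) holds for involutory Hopf algebras in characteristic 0 (see Linchenko [7], Gordienko [5] and Chirvasitu [3]). Recall that a ring is *weakly finite* if all its one-sided invertible square matrices are invertible.

**Theorem 0.1.** *Let $A$ be weakly finite or have cocommutative coradical. If* (R) *fails, then $A$ is a Hopf subalgebra of a Hopf algebra with bijective antipode which is neither left nor right flat over $A$.*

A nonzero right coideal is never annihilated by the counit. Hence (R) fails whenever $A$ has a nonsemisimple finite-dimensional right coideal subalgebra. The main theorem of [19] is the case where this subalgebra is $A$ itself. Some hypothesis on $A$ is needed, because every Hopf algebra embeds in a universally flat one (Proposition 5.1).

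The plan of the proof comes from [19]. We adjoin a nonprojective Hopf module universally, and we show that $A$ survives by finding generic representations on the sum of a free and a trivial $A$-module. In [19] these representations are assembled from finite-dimensional $A$-modules, and our $A$ need not have enough of those. We use decompositions of bimodules over a Frobenius comodule algebra instead. Section 1 reduces the theorem to two propositions, which are proved in sections 2 and 3.

Section 4 supplies a converse.

**Theorem 0.2.** *Suppose that $A$ has cocommutative coradical, or is a directed union of Hopf subalgebras each of which has finite right uniform dimension. Then $A$ is universally flat if and only if it satisfies* (R).

This covers all Noetherian, commutative, cocommutative and pointed Hopf algebras. We do not decide whether (R) suffices for every weakly finite $A$ with bijective antipode. In that generality it characterizes flatness of all *pure* extensions (Corollary 4.4). Section 5 makes the criterion explicit. Put $\bar A=A\otimes\bar k$, where $\bar k$ is the algebraic closure of $k$.

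**Corollary 0.3.**

(i) *A commutative $A$ is universally flat if and only if it is geometrically reduced.*

(ii) *A cocommutative $A$ is universally flat if and only if all finite-dimensional Hopf subalgebras of $\bar A$ are semisimple. In particular, a group algebra $kG$ in characteristic $p>0$ is universally flat if and only if $G$ has no element of order $p$.*

(iii) *If $\bar A$ is a right Ore domain, then $A$ is universally flat.*

(iv) *If $A$ is as in Theorem 0.2 and has finite weak global dimension, then $A$ is universally flat.*

By (iii), the Noetherian Hopf domains of infinite global dimension found by Goodearl and Zhang [4, Remark 1.7] are universally flat. Skryabin asks in the introduction of [19] whether finite global dimension alone ensures universal flatness. Section 6 shows that it does not, even when the antipode is bijective.

**Theorem 0.4.** *Over any field, the free Hopf algebra with bijective antipode on the $3\times3$ matrix coalgebra has global dimension 1. It is a Hopf subalgebra of a Hopf algebra with bijective antipode which is neither left nor right flat over it.*

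## 1. From an unstable radical to a nonflat extension

Comodules are right comodules unless stated otherwise. Coactions are denoted by $\rho$, antipodes by $S$, and the Jacobson radical of $E$ by $J(E)$. An ideal of an $A$-comodule algebra $E$ is *costable* if it is a subcomodule. The algebra $E$ is *$A$-simple* if it has no nonzero proper costable ideals. The categories of relative Hopf modules are $\mathcal M_E^A$ and ${}_E\mathcal M^A$.

We use the following known results.

**(F1)** [18, Prop. 3.7, Th. 4.2] Let $A$ be weakly finite and $E$ a finite-dimensional $A$-comodule algebra. Suppose that some maximal ideal of $E$ contains no nonzero costable ideal. Then $E$ is $A$-simple and Frobenius, and all objects of $\mathcal M_E^A$ and ${}_E\mathcal M^A$ are projective over $E$.

**(F2)** [15, Prop. 2.7], [19, Lemma 1.2] The direct limit $\widehat H$ of a Hopf algebra $H$ along $S^2$ has bijective antipode. A Hopf subalgebra $A\subset H$ with injective antipode embeds in $\widehat H$. If the antipode of $A$ is bijective and either $H$ or $\widehat H$ is flat over $A$ on one side, then $H$ is a projective generator over $A$ on both sides.

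**(F3)** A weakly finite Hopf algebra has injective antipode [17, Th. A]. One of finite right uniform dimension is weakly finite, and has bijective antipode by Sciandra's theorem [16, Th. 6.1]. If $A$ has cocommutative coradical, then $\bar A$ is pointed and the antipode is bijective [10, Ch. 5].

When the antipode is bijective, the annihilator in $E$ of any subcomodule of $M\in\mathcal M_E^A$ is costable, since
$$\sum me_{(0)}\otimes e_{(1)}=\sum(1\otimes S^{-1}m_{(1)})\,\rho(m_{(0)}e).\tag{1.1}$$

**Lemma 1.1.** *Condition* (R) *holds for $A$ if and only if it holds for $\bar A$. It passes to Hopf subalgebras. If $S$ is bijective, it is equivalent to its analogue for left comodule algebras.*

*Proof.* The equality $J(E)=E\cap J(E\otimes\bar k)$ shows that (R) descends. Conversely, a finite-dimensional $\bar A$-comodule algebra has the form $E\otimes_K\bar k$, with radical $J(E)\otimes_K\bar k$, for a finite extension $K/k$ and an $(A\otimes K)$-comodule algebra $E$. This $E$ is also a finite-dimensional $A$-comodule algebra over $k$, so (R) ascends.

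The second assertion is clear. For the third, a left comodule algebra $E$ gives a right comodule algebra $E^{\rm op}$ with coaction $e\mapsto\sum e_{(0)}\otimes Se_{(-1)}$. This correspondence is reversible and preserves subcomodules. $\square$

A *weight vector* in a comodule is a nonzero element $x$ with $\rho(x)=x\otimes g$ for some grouplike $g$.

**Lemma 1.2.** *Let $k=\bar k$, and let $A$ be weakly finite or pointed. If* (R) *fails, there is a nonsemisimple $A$-simple Frobenius comodule algebra $E$ over which all objects of $\mathcal M_E^A$ and ${}_E\mathcal M^A$ are projective. If $A$ is pointed, $E$ can be chosen so that all its weight vectors are invertible.*

*Proof.* Let $E$ violate (R). For a maximal ideal $\mathfrak m$, let $\mathfrak m'$ be the largest costable ideal inside it. If every $E/\mathfrak m'$ were semisimple, then $J(E)=\bigcap\mathfrak m'$ would be costable. Passing to a quotient, we may therefore assume that $E$ is nonsemisimple and that $\mathfrak m'=0$ for some $\mathfrak m$. In the weakly finite case (F1) finishes the proof.

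Let $A$ be pointed, and let $M$ be a minimal nonzero costable right ideal of $E$. A product of two nonzero costable ideals is not contained in $\mathfrak m$, and so is nonzero. The annihilator of $M$ is costable and kills $EM$. Hence $M$ is faithful.

Give $M^*$ the coaction for which the canonical element $\sum\xi_i\otimes m_i\in M^*\otimes M$ is coinvariant. Then $e\mapsto\sum\xi_i\otimes m_ie$ embeds $E$ in $M^*\otimes M$ in $\mathcal M_E^A$. Thus all composition factors of $E$ have the form $kg\otimes M$ and are faithful. A proper costable ideal annihilates one of them, so $E$ is $A$-simple. In particular $EM=E$, and $M$ is a generator. By Morita's theorem $E$ is the bicommutator of $M$. Therefore $E'=\operatorname{End}_EM$ is not semisimple.

The algebra $E'$ is a comodule subalgebra of $\operatorname{End}_kM$ for the usual coaction, which satisfies $\rho(Tm)=\sum T_{(0)}m_{(0)}\otimes T_{(1)}m_{(1)}$ (cf. [2]). A weight vector of $E'$ is a nonzero morphism $kg\otimes M\to M$ of simple objects, hence is invertible. So $E'$ has no nonzero proper costable one-sided ideals.

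The rest is the familiar freeness argument for pointed Hopf algebras (cf. [9], [11]). A nonzero left or right Hopf module over $E'$ contains a weight vector. Its annihilator is costable, so it generates a subobject which is free of rank 1. By transfinite induction all Hopf modules are free. This applies to $(E')^*\in\mathcal M_{E'}^A$, whence $E'$ is Frobenius. Replace $E$ by $E'$. $\square$

If $Y$ is a left $E$-module and $U$ a left $A$-module, then $E$ acts on $Y\otimes U$ through $\rho$. The same holds for right modules. For $E$ as in Lemma 1.2 the Hopf module $Y\otimes A$ is projective. Flat modules are direct limits of free ones, and flat $E$-modules are projective. Hence, for any finite-dimensional $E$,
$$Y\otimes A\text{ projective and }U\text{ flat over }A\quad\Longrightarrow\quad Y\otimes U\text{ projective.}\tag{1.2}$$

Denote by $B(U)$ the $E$-bimodule $E\otimes U$ with
$$e(x\otimes w)e'=\sum e_{(0)}xe'\otimes e_{(1)}w.$$
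It is right free, and $B(U)\otimes_EY=Y\otimes U$.

**Lemma 1.3.** *For $E$ as in Lemma 1.2, $B(A)$ is a projective generator in the category of $E$-bimodules.*

*Proof.* Since $k=\bar k$, the simple bimodules are the $Y\otimes Z$ with $Y$ a simple left and $Z$ a simple right module. A projective bimodule resolution of $B(A)$ splits on the right. Consequently
$$\operatorname{Tor}_i^{E\otimes E^{\rm op}}(B(A),Y\otimes Z)\cong\operatorname{Tor}_i^E(Z,Y\otimes A).$$
This vanishes for $i=1$, so $B(A)$ is flat, and hence projective. The annihilator of $Y\otimes A$ is the proper costable ideal $\rho^{-1}(\operatorname{Ann}Y\otimes A)$, which is zero. A faithful module over a Frobenius algebra is a generator. So the displayed space is nonzero for $i=0$, and every indecomposable projective bimodule occurs in $B(A)$. $\square$

Let $D$ be a finite-dimensional algebra and $\Lambda$ any algebra. Call $u\in D\otimes\Lambda$ *$r$-invertible* if there are $u_0=u,u_1,\dots,u_r$ such that $u_{n+1}$ is the inverse of $u_n$ in $D\otimes\Lambda$ for even $n$, and in $D^{\rm op}\otimes\Lambda$ for odd $n$. This property is preserved by homomorphisms in either factor.

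Given a finite-dimensional left $E$-module $X$ and a homomorphism $A\to\Lambda$, we consider the following equation for $u\in\operatorname{End}X\otimes\Lambda$:
$$u\,(e\otimes1)=\rho(e)\,u\qquad\text{for all }e\in E.\tag{1.3}$$

**Proof of Theorem 0.1.** If $A$ is weakly finite, so is $\bar A$, because $A\otimes K$ embeds in a matrix algebra over $A$ for each finite extension $K/k$. Thus in both cases Lemmas 1.1–1.3 provide a comodule algebra over $\bar A$. Write it as $E\otimes_K\bar k$, where $K/k$ is finite and $E$ is a nonsemisimple Frobenius $(A\otimes K)$-comodule algebra.

Projectivity and the generator property descend to $K$. If $U_0$ is a free $A$-module of sufficiently large infinite rank, all indecomposable projective $E\otimes_KE^{\rm op}$-modules therefore occur in $B(U_0\otimes K)$ with the same infinite multiplicity. So this bimodule is free.

Take $X=E\oplus Y$ with $Y$ simple and nonprojective. Apply Proposition 3.1 over the infinite field $K(t)=K\otimes k(t)$. We get a trivial $A$-module $U_1$ such that, for $U=(U_0\oplus U_1)\otimes k(t)$ and every $r$, equation (1.3) has an $r$-invertible solution in
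$$\operatorname{End}_KX\otimes_k\operatorname{End}_{k(t)}U\ \subset\ \operatorname{End}_kX\otimes_k\operatorname{End}_kU.$$
Now regard $E$ and $X$ over $k$. Proposition 2.2 gives a Hopf algebra $H\supset A$ and an invertible solution $u\in\operatorname{End}_kX\otimes H$ of (1.3). By (F2) and (F3) we may replace $H$ with $\widehat H$.

Left multiplication by $u$ identifies a direct sum of copies of $X$ with the $E$-module $X\otimes H$. Right multiplication by $u$ identifies the right $E$-module $X^*\otimes H$ with a direct sum of copies of $X^*$. The Hopf modules $X\otimes A$ and $X^*\otimes A$ are projective over $E$. By (1.2), left or right flatness of $H$ would make $X$ or $X^*$ projective. Neither is, since $E$ is selfinjective and $Y$ is not projective. $\square$

## 2. Adjoining a Hopf module

For a finite-dimensional comodule $V$ over a bialgebra $H$, define $u_V\in\operatorname{End}V\otimes H$ by $\rho(v)=u_V(v\otimes1)$. Then $u_{V\otimes W}$ is the Kronecker product $u_V\boxtimes u_W$. For a linear map $\varphi:V\to W$ put
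$$\partial\varphi=u_W\varphi-\varphi u_V.$$
This matrix vanishes exactly when $\varphi$ is colinear. We have
$$\partial(\psi\varphi)=(\partial\psi)\varphi+\psi\,\partial\varphi,\qquad
\partial(\varphi\otimes1_Z)=\partial\varphi\boxtimes u_Z,\qquad
\partial(1_Z\otimes\varphi)=u_Z\boxtimes\partial\varphi.\tag{2.1}$$

The next fact is standard.

**Lemma 2.1.** *If $H$ is a Hopf algebra, the entries of $\partial\varphi$ generate a Hopf ideal.*

*Proof.* Applying the structure maps entrywise, we get $\varepsilon(\partial\varphi)=0$ and
$$\Delta(\partial\varphi)=(u_W)_{12}(\partial\varphi)_{13}+(\partial\varphi)_{12}(u_V)_{13},\qquad S(\partial\varphi)=-u_W^{-1}(\partial\varphi)u_V^{-1}.\qquad\square$$

We say that $A$ is *pure* in $H$ if $M\to M\otimes_AH$ is injective for every right $A$-module $M$.

**Proposition 2.2.** *Let $E$ be a finite-dimensional $A$-comodule algebra and $X$ a finite-dimensional left $E$-module. Let $U$ be a left $A$-module having $A$ as a direct summand. Suppose that (1.3) has an $r$-invertible solution in $\operatorname{End}X\otimes\operatorname{End}U$ for every $r$. Then $A$ is a pure Hopf subalgebra of a Hopf algebra $H$ such that (1.3) has an invertible solution in $\operatorname{End}X\otimes H$.*

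*Proof.* Takeuchi's free Hopf algebra on the coalgebra $(\operatorname{End}X)^*$ is generated by the entries of matrices $u_0,u_1,\dots$. Its defining relations are those in the definition of $r$-invertibility, taken for all $r$ [20, Prop. 4]. Its free product with $A$ is a Hopf algebra [20, Lemma 30], over which both $E$ and $X$ are comodules.

Equation (1.3) for $u_0$ says that the action $E\otimes X\to X$ is colinear. By Lemma 2.1, imposing it produces a Hopf algebra $H$.

As an algebra $H=\varinjlim H_r$, where $H_r$ is generated by $A$ and the entries of $u_0,\dots,u_r$, subject to those relations which involve only these generators. By hypothesis the action of $A$ on $U$ extends to $H_r$. Acting on $1\in A\subset U$ and projecting onto $A$ gives a left $A$-linear retraction of $A\to H_r$. Hence all maps $M\to M\otimes_AH_r$ are injective, and so is their direct limit. For $M=A$ this is the injectivity of $A\to H$. $\square$

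## 3. Existence of iterated inverses

In this section $k$ is infinite and $E$ is a Frobenius $A$-comodule algebra. Let $L$ be a vector space with basis $l_0,l_1,\dots$, regarded as a trivial $A$-module.

**Proposition 3.1.** *Let $U_0$ be a left $A$-module such that the bimodule $B(U_0)$ is free on a nonempty set $I$, and put $U=U_0\oplus L^{(I)}$. Let $X$ be a finite-dimensional left $E$-module having $E$ as a direct summand. Then (1.3) has an $r$-invertible solution in $\operatorname{End}X\otimes\operatorname{End}U$ for every $r\ge1$.*

We use the halfduals of [19, §2]. Let $X,X'$ be finite dimensional. A linear map $g:X\otimes W\to X'\otimes W'$ is a finite sum $\sum\alpha\otimes\beta$, and
$$g^\flat=\sum\alpha^*\otimes\beta:\ X'^*\otimes W\to X^*\otimes W'.$$
For a left $A$-module $W$, let $W_{S^n}$ be $W$ with $a$ acting as $S^n(a)$. This is a left module for even $n$ and a right module for odd $n$. The next lemma adapts a computation in [19, Lemma 3.4] to comodule algebras.

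**Lemma 3.2.** *Let $X,X'$ be finite-dimensional left $E$-modules, $W$ a left $A$-module and $T$ a trivial one. Then $\flat$ gives bijections*
$$\operatorname{Hom}_E(X\otimes W,\,X'\otimes T)\to\operatorname{Hom}_E(X'^*\otimes W_S,\,X^*\otimes T),\tag{3.1}$$
$$\operatorname{Hom}_E(X'^*\otimes T,\,X^*\otimes W_S)\to\operatorname{Hom}_E(X\otimes T,\,X'\otimes W_{S^2}).\tag{3.2}$$

*Proof.* Write the maps in terms of $\sum\alpha\otimes\beta$ with $\alpha:X\to X'$. On the two sides of (3.1), $E$-linearity reads
$$\sum e\alpha\otimes\beta=\sum\alpha e_{(0)}\otimes\beta e_{(1)},\qquad
\sum\alpha e\otimes\beta=\sum e_{(0)}\alpha\otimes\beta S(e_{(1)}).$$
On the two sides of (3.2) it reads
$$\sum e\alpha\otimes\beta=\sum\alpha e_{(0)}\otimes S(e_{(1)})\beta,\qquad
\sum\alpha e\otimes\beta=\sum e_{(0)}\alpha\otimes S^2(e_{(1)})\beta.$$
In each line, substitute either identity into the right side of the other. The antipode axiom reduces the result to the left side. $\square$

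The subspace $1\otimes W$ freely generates $B(W)$ on the left as well as on the right, and $(1\otimes w)e=\sum e_{(0)}\cdot(1\otimes S(e_{(1)})w)$. Hence $X^*\otimes_EB(W)=X^*\otimes W_S$. Two maps corresponding under (3.1) determine the same linear map
$$X'^*\otimes_EB(W)\otimes_EX\to T.$$
Thus (3.1) respects every direct sum decomposition of the bimodule $B(W)$. For (3.2) the decomposition has to be transported.

**Lemma 3.3.** *Let $B(W)=\bigoplus_{i\in I}P_i$ with each $P_i$ a free bimodule of rank 1. There is a decomposition $B(W_{S^2})=\bigoplus_{i\in I}P'_i$ of the same kind such that, for all $X,X',T$ and $i$, the bijection (3.2) maps*
$$\operatorname{Hom}_E(X'^*\otimes T,\,X^*\otimes_EP_i)\quad\text{onto}\quad\operatorname{Hom}_E(X\otimes T,\,P'_i\otimes_EX').$$

*Proof.* Restricting to basis vectors of $T$, we may take $T=k$. The bijection (3.2) is natural in $X$ and $X'$. It therefore decomposes the bifunctor
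$$G(X,X')=\operatorname{Hom}_E(X,\,B(W_{S^2})\otimes_EX')$$
as a direct sum of subfunctors $G_i(X,X')\cong\operatorname{Hom}_E(X'^*,X^*\otimes_EP_i)$.

The bimodule structure on $G(E,E)=B(W_{S^2})$ is the one induced by functoriality. So $P'_i=G_i(E,E)$ is a subbimodule, and
$$P'_i\cong E^*\otimes\operatorname{Hom}_E(E^*,E).$$
Here $E$ acts on the left through the first factor and on the right through the second. Both factors are free of rank 1 because $E$ is Frobenius.

Naturality for maps $E\to X'$ gives $P'_i\otimes_EX'\subset G_i(E,X')$. Both families are direct decompositions of $G(E,X')$, so these inclusions are equalities. Naturality for maps $E\to X$ now gives $G_i(X,X')\subset\operatorname{Hom}_E(X,P'_i\otimes_EX')$, with equality for the same reason. $\square$

**Proof of Proposition 3.1.** Iterating Lemma 3.3, we obtain decompositions $B((U_0)_{S^{2m}})=\bigoplus_iP_{m,i}$. Put $X_n=X$ for even $n$ and $X_n=X^*$ for odd $n$, and set
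$$F_{2m,i}=P_{m,i}\otimes_EX,\qquad F_{2m+1,i}=X^*\otimes_EP_{m,i},$$
$$N_n=X_n\otimes L,\qquad M_{n,i}=F_{n,i}\oplus N_n.$$
Each $F_{n,i}$ is a free $E$-module of rank $d=\dim X$. We have
$$X_n\otimes U_{S^n}=\bigoplus_{i\in I}M_{n,i},\qquad X_n\otimes L^{(I)}=\bigoplus_{i\in I}N_n.$$
On maps diagonal for these decompositions, $\flat$ acts componentwise by linear bijections
$$\begin{aligned}
\operatorname{Hom}_E(M_{n,i},N_n)&\to\operatorname{Hom}_E(M_{n+1,i},N_{n+1})&&(n\text{ even}),\\
\operatorname{Hom}_E(N_n,M_{n,i})&\to\operatorname{Hom}_E(N_{n+1},M_{n+1,i})&&(n\text{ odd}).
\end{aligned}\tag{3.3}$$
These respect the two summands of $M_{n,i}$. On the block $N_n\to N_n$ they are the ordinary halfdual.

Fix $i$. Define operators on $L$ by $sl_j=l_{j+d}$ and $s'l_j=l_{j-d}$, where $l_j=0$ for $j<0$. Let $p_n$ be a fixed projection of $X$ onto its summand $E$ for even $n$, and the transpose of that projection for odd $n$. Put
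$$\sigma_n=p_n\otimes s+(1-p_n)\otimes1,\qquad\tau_n=p_n\otimes s'+(1-p_n)\otimes1.$$
Then $\tau_n\sigma_n=1$, and $1-\sigma_n\tau_n$ projects $N_n$ onto $\operatorname{Ker}\tau_n$. This kernel is $E^d$ or $(E^*)^d$, so it is isomorphic to $F_{n,i}$.

Let $\mathcal A_n$ consist of the $E$-linear maps $N_n\to M_{n,i}$ whose block $N_n\to N_n$ differs from $\tau_n$ by an operator of finite rank. Define $\mathcal B_n$ in the same way, using maps $M_{n,i}\to N_n$ and $\sigma_n$. These affine spaces have the following properties.

(a) The map $(1-\sigma_n\tau_n,\,\tau_n):N_n\to\operatorname{Ker}\tau_n\oplus N_n$ gives an invertible element of $\mathcal A_n$.

(b) Inversion exchanges the invertible elements of $\mathcal A_n$ and $\mathcal B_n$. Indeed, $\dim F_{n,i}<\infty$, and $\sigma_n,\tau_n$ are mutually inverse modulo finite rank.

(c) The maps (3.3) give affine bijections $\mathcal B_n\to\mathcal B_{n+1}$ for even $n$ and $\mathcal A_n\to\mathcal A_{n+1}$ for odd $n$. Indeed, $\sigma_n^\flat=\sigma_{n+1}$, $\tau_n^\flat=\tau_{n+1}$, and $\flat$ preserves finiteness of rank.

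Apply Lemma A2 with $(\mathcal C_n,\mathcal D_n)$ equal to $(\mathcal A_n,\mathcal B_n)$ for even $n$ and to $(\mathcal B_n,\mathcal A_n)$ for odd $n$. Then take the direct sum of the resulting sequences over $i\in I$. We get maps $f_0,\dots,f_r$ with $f_{n+1}=(f_n^{-1})^\flat$, where $f_0:X\otimes L^{(I)}\to X\otimes U$ is an isomorphism of $E$-modules.

In particular $\dim L^{(I)}=\dim U$. Identify these two vector spaces, and identify $\operatorname{End}X^*$ with $(\operatorname{End}X)^{\rm op}$. Then $f_0$ is $r$-invertible, and its $E$-linearity is equation (1.3). $\square$

## 4. Projectivity when radicals are stable

Let $A$ be a Hopf subalgebra of $H$. In 4.1–4.3 both antipodes are assumed bijective.

For a finite-dimensional $H$-comodule $V$, the free module $V\otimes A$ lies in $\mathcal M_A^H$ with the tensor product coaction. An $A$-linear map $V\otimes A\to V'\otimes A$ is a matrix $P\in\operatorname{Hom}(V,V')\otimes A$. It is colinear precisely when
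$$(u_{V'})_{13}\,(\mathrm{id}\otimes\Delta)(P)=P_{12}\,(u_V)_{13}.$$
Applying $\varepsilon$ to the second factor gives
$$P=u_{V'}^{-1}(T\otimes1)\,u_V,\qquad T=(\mathrm{id}\otimes\varepsilon)(P).\tag{4.1}$$
Conversely, any matrix over $A$ of this form is colinear. This description does not use bijectivity of the antipodes.

For $T\in\operatorname{End}V$ write
$$\widetilde T=u_V^{-1}(T\otimes1)u_V=\sum T_{(0)}\otimes T_{(-1)}.$$
This makes $\operatorname{End}V$ a left $H$-comodule algebra. Its subalgebra
$$E(V)=\{T\mid\widetilde T\in\operatorname{End}V\otimes A\}$$
is a finite-dimensional left $A$-comodule algebra. By (4.1), $T\mapsto\widetilde T$ identifies $E(V)$ with the endomorphism algebra of $V\otimes A$ in $\mathcal M_A^H$.

**Lemma 4.1.** *Let $W\subset E(V)$ be a subcomodule and $V_0\subset V$ the common kernel of its elements. The maps $\widetilde T$, $T\in W$, have common kernel $V_0\otimes A$, and their images span $WV\otimes A$. Both $V_0$ and $WV$ are subcomodules of $V$.*

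*Proof.* We have
$$T\otimes1=\sum(1\otimes ST_{(-1)})\,\widetilde{T_{(0)}}=\sum\widetilde{T_{(0)}}\,(1\otimes S^{-1}T_{(-1)}).$$
Hence $(1\otimes A)\widetilde W=W\otimes A=\widetilde W(1\otimes A)$, which gives the kernel and the image. These are subobjects of $V\otimes A$. Intersecting them with the subcomodule $V\otimes1$ proves the last assertion. $\square$

Say that a set $\Sigma$ of simple $H$-comodules *detects* $M\in\mathcal M_A^H$ if every nonzero subobject of $M$ contains a copy of a member of $\Sigma$. This property passes to subobjects. It also passes to finite direct sums, since a subobject of $M\oplus M'$ either meets $M$ or embeds in $M'$.

**Proposition 4.2.** *Suppose that $A$ satisfies* (R)*, and that $V\otimes A$ is detected by a finite set for each simple $H$-comodule $V$. Then these objects $V\otimes A$ are semisimple, and all objects of $\mathcal M_A^H$ are projective over $A$.*

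*Proof.* Let $\Sigma=\{V_1,\dots,V_m\}$ detect $V\otimes A$. We may assume that $V_1=V$ and that every $V_j$ embeds in $V\otimes A$. Put
$$F_i=V_i\otimes A,\qquad E=E(V_1\oplus\dots\oplus V_m),\qquad J=J(E).$$
The projections $e_i$ onto $V_i$ are coinvariant idempotents, and $e_iEe_j$ is the space of morphisms $F_j\to F_i$. Since $V_i$ and $V_j$ are simple, Lemma 4.1 gives:

($*$) *the morphisms $F_j\to F_i$ in any nonzero subcomodule of $e_iEe_j$ have zero common kernel, and their images span $F_i$.*

Apply ($*$) to $e_1Ee_j\ne0$. It shows that $F_j$ embeds in a finite power of $F_1$. So $\Sigma$ detects every $F_j$.

Let $\Omega$ be the set of $i$ for which $F_i$ is not semisimple, and take $i\in\Omega$. Since $\dim E<\infty$, the object $F_i$ is a finite direct sum of indecomposables with finite-dimensional local endomorphism algebras. One of them, say $F'$, has a nonzero proper subobject. That subobject contains the image of a nonzero morphism $\varphi:F_j\to F_i$ for some $j$.

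For every $x\in E$, the map $\varphi x$ has image properly contained in $F'$. Its restriction to $F'$ is therefore nilpotent, and so is $\varphi x$. Thus $\varphi\in e_iJe_j$.

By (R) and Lemma 1.1, $e_iJe_j$ is a subcomodule. Now ($*$) gives $F_i=(e_iJe_j)F_j$. This forces $j\in\Omega$, because a sum of quotients of a semisimple object is semisimple. Hence $F=\bigoplus_{i\in\Omega}F_i$ satisfies $F\subset JF$. As $J$ is nilpotent, $\Omega$ is empty.

Any nonzero Hopf module contains a simple comodule $V$. The subobject $VA$ is a quotient of $V\otimes A$, hence isomorphic to a direct summand of it, hence projective over $A$. By transfinite induction every Hopf module is a direct sum of projective $A$-modules. $\square$

**Lemma 4.3.** *For a simple $H$-comodule $V$, the object $V\otimes A$ is detected by a finite set in each of the following cases:*

(a) *$A$ is pointed;*

(b) *$A$ has finite right uniform dimension;*

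(c) *$A$ is pure in $H$.*

*Proof.* (a) A simple subcomodule $V'\subset V\otimes A$ is isomorphic to $V\otimes kg$ for some grouplike $g\in A$. A subobject containing $V'$ contains $V'g^{-1}\cong V$. So $\{V\}$ detects $V\otimes A$.

In the other cases we show that $V\otimes A$ has finite length. It then suffices to choose one simple subcomodule in each composition factor.

(b) We combine the annihilator argument of [19, Lemma 4.1] with essential ideals, as used in [16]. Let $N\subset N'$ be subobjects of $V\otimes A$ of equal uniform dimension over $A$. Then $N$ is essential in $N'$. So every finite-dimensional subcomodule of $N'/N$ has an essential, hence nonzero, annihilator in $A$. By (1.1) this right ideal is a right coideal, and by the fundamental theorem on Hopf modules it equals $A$. Thus $N=N'$, and the length of $V\otimes A$ is at most its uniform dimension.

(c) Purity gives $N=NH\cap(V\otimes A)$ for every subobject $N$. The subspace $NH$ is a subobject of $V\otimes H$ in $\mathcal M_H^H$, and the latter object has length $\dim V$. $\square$

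**Proof of Theorem 0.2.** A directed union of weakly finite rings is weakly finite. So (R) is necessary by (F3) and Theorem 0.1.

Assume (R), and let $H\supset A$ be any Hopf algebra. The antipode of $A$ is bijective by (F3), so by (F2) it suffices to prove right flatness. If $A$ is pointed or has finite right uniform dimension, apply Proposition 4.2 and Lemma 4.3 to $A\subset\widehat H$, and then use (F2).

If $A$ has cocommutative coradical, Lemma 1.1 and the pointed case show that $H\otimes\bar k$ is flat over $\bar A$. Flatness descends to $k$.

If $A$ is a directed union of Hopf subalgebras $A_i$ of finite right uniform dimension, then $H$ is flat over each $A_i$. The functor $H\otimes_A{-}=\varinjlim(H\otimes_{A_i}{-})$ is therefore exact. $\square$

**Corollary 4.4.** *A weakly finite Hopf algebra $A$ with bijective antipode satisfies* (R) *if and only if every Hopf algebra containing $A$ as a pure Hopf subalgebra is faithfully flat over $A$.*

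*Proof.* If (R) fails, the nonflat extension supplied by Proposition 2.2 in the proof of Theorem 0.1 is pure. Conversely, let $A$ be pure in $H$. Since $S^2$ is an automorphism of $A$ and purity survives direct limits, $A$ is pure in $\widehat H$. Apply Lemma 4.3(c), Proposition 4.2 and (F2). $\square$

## 5. Classes of universally flat Hopf algebras

**Proof of Corollary 0.3.** (i) Sufficiency is [19, Th. 0.3]. By [19, Lemma 5.2], the nil radical of $\bar A$ is generated by the augmentation ideal of a locally finite-dimensional right coideal subalgebra. If $\bar A$ is not reduced, it therefore has a finite-dimensional right coideal subalgebra containing a nonzero nilpotent element. Then (R) fails for $\bar A$ and for $A$, and Theorem 0.1 applies.

Necessity in (ii) follows in the same way. For the remaining assertions it suffices to prove (R) for $\bar A$, since Theorem 0.2 applies to $\bar A$ and faithful flatness descends. So we work over $\bar k$ and suppose that (R) fails. Take $E$ as in Lemma 1.2. We reach a contradiction by showing that every simple left $E$-module $Y$ is projective.

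(ii) Here $A$ is pointed, so we may assume the weight vectors of $E$ invertible. Put $E_g=\{x\mid\rho(x)=x\otimes g\}$. Then $E_1$ is a finite-dimensional division algebra, so $E_1=k$ and $\dim E_g\le1$ for all $g$. Thus the socle $\bigoplus E_g$ of the comodule $E$ embeds in the injective comodule $A$. Hence $E$ is isomorphic to a right coideal $C\subset A$. By cocommutativity $C$ is a subcoalgebra, and it is the coefficient space of $E$.

The map
$$E\otimes E\to E\otimes C,\qquad x\otimes y\mapsto(x\otimes1)\rho(y),$$
is colinear for the coactions on the second factors. It is injective on the socle $\bigoplus E\otimes E_g$, hence injective, and it is bijective by dimension count. It follows that $(1\otimes C)\rho(E)\subset E\otimes C$, whence $CC\subset C$.

So $C$ is a finite-dimensional subbialgebra, and therefore a Hopf subalgebra. By hypothesis the trivial module is a direct summand of $C$. Thus $Y$ is a direct summand of the Hopf module $Y\otimes C$, which is projective.

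(iii) Let $Q$ be the quotient division ring of $A$. By (1.2) the $E$-module $M=Y\otimes Q$ is projective. It contains the faithful module $Y\otimes A$, so it is a generator. Let $Ee$ be the projective cover of $Y$, with $e$ idempotent, and choose $m\in eM$ outside $J(E)M$. Consider the map of $(E,Q)$-bimodules
$$Ee\otimes Q\to M,\qquad x\otimes q\mapsto xmq,$$
where $E$ acts on the source through the first factor only. Modulo $J(E)$ the source is a simple bimodule and the map is nonzero, hence injective. A map of projective $E$-modules which is injective modulo the radical is injective. Comparing dimensions over $Q$, we get $\dim Ee\le\dim Y$. So $Y\cong Ee$.

(iv) The trivial $A$-module has a finite flat resolution. By (1.2), tensoring it with $Y$ gives a finite projective resolution of $Y$. Since $E$ is selfinjective, $Y$ is projective. $\square$

The usual construction of existentially closed structures shows that Theorem 0.1 does not extend to all Hopf algebras.

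**Proposition 5.1.** *Every Hopf algebra $A_0$ embeds in a universally flat one. In particular, some universally flat Hopf algebras violate* (R).

*Proof.* Call a rectangular matrix $P$ over a ring *regular* if $PP'P=P$ for some $P'$. Well-order the matrices over $A_0$ and form a continuous chain of Hopf algebras as follows. At the step indexed by $P$, pass to a Hopf algebra containing the current one over which $P$ is regular, if there is one. Let $A_1$ be the union. Repeat to obtain $A_2,A_3,\dots$, and put $A=\bigcup A_n$. Any matrix over $A$ which is regular over some Hopf algebra $H\supset A$ is then regular over $A$.

Let $H\supset A$. By (4.1) every morphism $V\otimes A\to V'\otimes A$ in $\mathcal M_A^H$, with $V,V'$ finite dimensional, is regular over $H$. It is therefore regular over $A$, and its cokernel is projective. A Hopf module finitely generated over $A$ is a direct limit of such cokernels, and every Hopf module is a directed union of finitely generated ones. So $H$ and $H/A$ are right flat, which gives right faithful flatness. For the left side, pass to the opposite multiplications and comultiplications.

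For the last assertion take $A_0$ finite dimensional and nonsemisimple. $\square$

## 6. A nonflat extension of a hereditary Hopf algebra

We use Bergman's diamond lemma [1, Th. 1.2], following its application to free Hopf algebras by Nichols [13] and Schauenburg [15]. The extra relations below are modelled on Manin's universal Hopf algebra of the polynomial ring in three variables [8], as described by Raedschelders and Van den Bergh [14].

Start with the free algebra on the entries $z_{m,ij}$ of $3\times3$ matrices $z_m$, $m\in\mathbb Z$. It is a bialgebra with $\Delta z_{m,ij}=\sum_lz_{m,il}\otimes z_{m,lj}$. Let $Z_m$ be the comodule with basis $v_1,v_2,v_3$ and matrix $z_m$. Write tensor products by juxtaposition, and let $\omega_{ijl}$ be the alternating symbol. Define
$$\begin{aligned}
\eta_m&:k\to Z_mZ_{m+3},&1&\mapsto\textstyle\sum v_iv_i,\\
\eta'_m&:Z_{m+3}Z_m\to k,&v_iv_j&\mapsto\delta_{ij},\\
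\alpha_m&:Z_{m+1}\to Z_mZ_{m+2},&v_l&\mapsto\textstyle\sum\omega_{ijl}v_iv_j&&(m\text{ even}),\\
\alpha'_m&:Z_{m+2}Z_m\to Z_{m+1},&v_iv_j&\mapsto\textstyle\sum\omega_{ijl}v_l&&(m\text{ odd}).
\end{aligned}$$
Let $H$ be the quotient by the entries of $\partial\varphi$ for all $\varphi$ in this list.

The relations from $\eta,\eta'$ say that $z_m^{-1}=z_{m+3}^{\,t}$. They alone define a Hopf algebra, with $S(z_{m,ij})=z_{m+3,ji}$. By Lemma 2.1, $H$ is a Hopf algebra too. Its antipode is bijective, since $S^2$ is the shift $m\mapsto m+6$, which permutes the relations.

Let $A$ be the algebra presented by the $z_m$ with $m\in3\mathbb Z$ and the relations $z_m^{-1}=z_{m+3}^{\,t}$. This is the free Hopf algebra with bijective antipode on the $3\times3$ matrix coalgebra.

Order the generators first by $m$, using any well-ordering of $\mathbb Z$, then by row, then by column. For even $m$, columns are ordered naturally and rows in reverse. For odd $m$, rows are ordered naturally and columns in reverse. Order monomials by length and then lexicographically. The leading monomials of the relations have coefficients $\pm1$ and are as follows, with the unspecified indices arbitrary.

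| map | letters from | condition on the two letters |
|---|---|---|
| $\eta_m$ | $z_m,\ z_{m+3}$ | columns $(3,3)$ for even $m$, $(1,1)$ for odd $m$ |
| $\alpha_m$ | $z_m,\ z_{m+2}$ | columns $(p,q)$ with $p>q$ |
| $\eta'_m$ | $z_{m+3},\ z_m$ | rows $(3,3)$ for even $m$, $(1,1)$ for odd $m$ |
| $\alpha'_m$ | $z_{m+2},\ z_m$ | rows $(i,j)$ with $i>j$ |

Call a monomial *reduced* if it contains none of these as a subword.

**Lemma 6.1.** *The reduced monomials form a basis of $H$.*

*Proof.* Distinct relations have distinct leading monomials, all of length 2. Let $xyz$ be an overlap, where $xy$ and $yz$ lead the monic relations $r_1$ and $r_2$. By the diamond lemma it suffices to express $r_1z-xr_2$ as a combination of multiples of relations with leading monomials smaller than $xyz$.

*One map is primed and the other is not.* Suppose that $r_1$ comes from an unprimed map $\varphi$ into $Z_aZ_b$, and $r_2$ from a primed map $\psi$ out of $Z_bZ_c$. The possible composites $\chi=(1\otimes\psi)(\varphi\otimes1)$ are
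$$(1\otimes\eta'_m)(\eta_m\otimes1)=1,\quad
(1\otimes\alpha'_{m+1})(\eta_m\otimes1)=-\alpha_m,\quad
(1\otimes\eta'_{m-1})(\alpha_m\otimes1)=-\alpha'_{m-1}.$$
So each entry of $\partial\chi$ is zero or, up to sign, a relation. Let $r_1$ come from column $\nu$ of $\partial\varphi$, and $r_2$ from row $\mu$ of $\partial\psi$. Let $i$ be the row of $x$ and $l$ the column of $z$. By (2.1),
$$(\partial\chi)_{i\mu,\nu l}=\sum_{p,q}\varphi_{pq,\nu}\,z_{a,ip}\,(\partial\psi)_{\mu,ql}+\sum_{j,h}\psi_{\mu,jh}\,(\partial\varphi)_{ij,\nu}\,z_{c,hl}.$$
In the first sum the leading monomials differ only in their columns, and the unique largest term is $\pm xr_2$. In the second they differ only in their rows, and the unique largest term is $\pm r_1z$. The monomial $xyz$ must cancel, so this identity is the required expression.

If the primed map is on the left, the same argument applies to
$$(\eta'_m\otimes1)(1\otimes\eta_m)=1,\quad
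(\eta'_m\otimes1)(1\otimes\alpha_m)=-\alpha'_{m+1},\quad
(\alpha'_m\otimes1)(1\otimes\eta_m)=-\alpha_{m+1}.$$

*Both maps are unprimed.* Let $y$ be an entry of $z_b$. For odd $b$ its column would have to be both 3 and 1. For even $b$ its column is at most 2 as a right letter and at least 2 as a left letter. The only overlaps therefore have letters from $z_{b-2},z_b,z_{b+2}$ and columns $(3,2,1)$. Apply $\partial$ to the identity
$$(\alpha_{b-2}\otimes1)\eta_{b-1}=(1\otimes\alpha_b)\eta_{b-2}.$$
It shows that the entries of
$$(\partial\alpha_{b-2}\boxtimes z_{b+2})\,\eta_{b-1}-(z_{b-2}\boxtimes\partial\alpha_b)\,\eta_{b-2}$$
are linear combinations of relations. Take the entry given by the rows of $x,y,z$. The three terms of the first product have leading columns $(3,2,1)$, $(3,1,2)$, $(2,1,3)$. Those of the second have leading columns $(3,2,1)$, $(2,3,1)$, $(1,3,2)$. In each list the first is largest, so the overlap is resolved.

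*Both maps are primed.* Interchange rows and columns in the preceding case. The only overlaps have letters from $z_{b+2},z_b,z_{b-2}$, with $b$ odd, and rows $(3,2,1)$. They are resolved by the identity $\eta'_{b-2}(\alpha'_b\otimes1)=\eta'_{b-1}(1\otimes\alpha'_{b-2})$. $\square$

**Proof of Theorem 0.4.** No leading monomial of $\alpha_m$ or $\alpha'_m$ has both letters among the generators of $A$. Hence $A$ is spanned by reduced monomials in its generators. By Lemma 6.1 these form a basis of $A$, and $A\to H$ is injective.

Put $a_p=z_{0,2p}$ and $b_p=z_{2,2p}$ for $p=1,2$. If the leading monomial of a relation of $A$ begins with an entry of $z_0$, that entry lies in column 3 or in row 1. So left multiplication by $a_1$ or $a_2$ takes reduced monomials of $A$ to reduced monomials. The map of right $A$-modules
$$A^2\to A,\qquad(x,y)\mapsto a_1x-a_2y$$
is therefore injective.

The entry of $\partial\alpha_0$ in row $(2,2)$ and column 3 is $a_1b_2-a_2b_1$. Thus, after tensoring with $H$, our map kills the nonzero element $(b_2,b_1)$. So $H$ is not left flat over $A$, and by (F2) it is not right flat.

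It remains to find the global dimension. Let $A^+=\operatorname{Ker}\varepsilon$, and let $M$ be a left $A$-module, made into a bimodule with trivial right action. The $A$-linear maps $A^+\to M$ correspond to the algebra sections of the square-zero extension $A\oplus M\to A$. Lifts of invertible matrices are invertible. So every lift of $z_0$ extends uniquely to a section, by the rules $z_{m+3}=(z_m^{-1})^t$ and $z_{m-3}=(z_m^t)^{-1}$. Hence $A^+$ is free on the nine entries of $z_0-1$.

Tensoring $0\to A^+\to A\to k\to0$ with any left module gives a free resolution of length 1. The antipode transfers this bound to right modules. The global dimension is not 0, since $H$ is not flat. $\square$

## Appendix. Generic invertibility of finite rank perturbations

These lemmas take the place of the countable irreducibility argument in [19]. The field $k$ is infinite.

Call an affine subspace $\mathcal C\subset\operatorname{Hom}_k(M,N)$ *finitary* if any two of its elements differ by a map of finite rank. A *rational curve* is a map from a cofinite subset of $k$ into a finite-dimensional affine subspace, whose coordinates are rational functions without poles on that subset.

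**Lemma A1.** *If a rational curve $\gamma$ in a finitary space has an invertible value, then $\gamma(\lambda)$ is invertible for all but finitely many $\lambda$. On the set of these $\lambda$, the map $\lambda\mapsto\gamma(\lambda)^{-1}$ is a rational curve.*

*Proof.* Let $\gamma(\lambda_0)$ be invertible. All operators $\gamma(\lambda_0)^{-1}\gamma(\lambda)$ lie in a unital algebra generated by finitely many operators of finite rank. This algebra is finite dimensional, because nonempty products of the generators vanish on their common kernel and take values in the sum of their images. An element of it which is invertible as an operator is invertible in the algebra. Apply Cramer's rule in its regular representation. $\square$

**Lemma A2.** *Let $\mathcal C_n,\mathcal D_n$ $(n\ge0)$ be finitary affine spaces containing invertible maps. Suppose that inversion is a bijection between the invertible elements of $\mathcal C_n$ and those of $\mathcal D_n$. Let $\theta_n:\mathcal D_n\to\mathcal C_{n+1}$ be affine bijections. Then for every $r$ there are $f_n\in\mathcal C_n$, $0\le n\le r$, with $f_{n+1}=\theta_n(f_n^{-1})$ for $n<r$.*

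*Proof.* Let $\mathcal C_n(r)$ be the set of elements of $\mathcal C_n$ from which this recursion can be carried out for $r$ steps. By repeated use of Lemma A1, a rational curve in $\mathcal C_n$ which meets $\mathcal C_n(r)$ lies in that set for all but finitely many parameters.

We prove by induction on $r$ that $\mathcal C_n(r)\ne\varnothing$ for all $n$. The case $r=0$ is clear. Choose an invertible $g\in\mathcal D_n$, and choose $g'\in\mathcal D_n$ with $\theta_n(g')\in\mathcal C_{n+1}(r)$. For all but finitely many $\lambda$, the map $h=(1-\lambda)g+\lambda g'$ is invertible and $\theta_n(h)\in\mathcal C_{n+1}(r)$. Then $h^{-1}\in\mathcal C_n(r+1)$. $\square$

## References

1. G.M. Bergman, *The diamond lemma for ring theory*, Adv. Math. **29** (1978) 178–218.
2. S. Caenepeel and T. Guédénon, *Projectivity of a relative Hopf module over the subring of coinvariants*, in "Hopf algebras", Marcel Dekker, 2004, pp. 97–108.
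3. A. Chirvasitu, *Associative/Lie radical (co)invariance under tracial (co)actions*, arXiv:2608.04851.
4. K.R. Goodearl and J.J. Zhang, *Noetherian Hopf algebra domains of Gelfand–Kirillov dimension two*, J. Algebra **324** (2010) 3131–3168.
5. A.S. Gordienko, *Co-stability of radicals and its applications to PI-theory*, arXiv:1301.2446.
6. H. Huang, X. Tang, X. Wang and J.J. Zhang, *When are noetherian Hopf algebras affine?*, arXiv:2611.41147.
7. V. Linchenko, *Nilpotent subsets of Hopf module algebras*, in "Groups, rings, Lie and Hopf algebras", Kluwer, 2003, pp. 121–127.
8. Yu.I. Manin, *Quantum Groups and Non-commutative Geometry*, CRM, Montréal, 1988.
9. A. Masuoka, *On Hopf algebras with cocommutative coradicals*, J. Algebra **144** (1991) 451–466.
10. S. Montgomery, *Hopf Algebras and their Actions on Rings*, Amer. Math. Soc., 1993.
11. D. Nakamura, *Freeness and divisibility for right $H$-simple left $H$-comodule algebras over a pointed Hopf algebra $H$*, arXiv:2607.24039.
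12. S.-H. Ng, *On the projectivity of module coalgebras*, Proc. Amer. Math. Soc. **126** (1998) 3191–3198.
13. W.D. Nichols, *Quotients of Hopf algebras*, Comm. Algebra **6** (1978) 1789–1800.
14. T. Raedschelders and M. Van den Bergh, *The Manin Hopf algebra of a Koszul Artin–Schelter regular algebra is quasi-hereditary*, Adv. Math. **305** (2017) 601–660.
15. P. Schauenburg, *Faithful flatness over Hopf subalgebras: counterexamples*, in "Interactions between ring theory and representations of algebras", Marcel Dekker, 2000, pp. 331–344.
16. A. Sciandra, *A noetherian Hopf algebra has bijective antipode*, arXiv:2610.15473.
17. S. Skryabin, *New results on the bijectivity of antipode of a Hopf algebra*, J. Algebra **306** (2006) 622–633.
18. S. Skryabin, *Projectivity and freeness over comodule algebras*, Trans. Amer. Math. Soc. **359** (2007) 2597–2623.
19. S. Skryabin, *Failure of flatness over finite-dimensional Hopf subalgebras*, arXiv:2506.16292.
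20. M. Takeuchi, *Free Hopf algebras generated by coalgebras*, J. Math. Soc. Japan **23** (1971) 561–582.
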